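\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}
\usepackage[font={small}]{caption}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Failure of Lipschitz continuity and well-posedness\\ of stochastic flows with one-sided Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

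\begin{abstract}
In [Lions, Seeger 2024] the flow of a stochastic differential equation with one-sided Lipschitz drift and multiplicative noise was shown to be H\"older continuous with every exponent below one. Whether it is almost surely Lipschitz continuous was left open, and the theory of the time-reversed, expansive equation was therefore developed only for noise which is constant in space. We show that the answer is negative in every dimension $d\ge2$, already for smooth bounded noise and an autonomous, continuous, divergence-free drift. We characterize the noises for which every adapted drift gives a Lipschitz flow, and we prove that the optimal general modulus of continuity is $r\exp(c\sqrt{\log(1/r)})$. Finally, we show that the expansive equation and its Fokker--Planck equation are nevertheless well posed for arbitrary smooth, possibly degenerate, noise.
\end{abstract}

\section{Introduction}
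\label{Sec_intro}

A velocity field $b$ is called one-sided Lipschitz if it separates nearby particles at a bounded rate, while it may push them together, or turn them around each other, arbitrarily fast. Fields of this kind are often discontinuous. They describe characteristics of conservation laws, sticky particles and gradient flows of convex energies. With the opposite sign they appear as optimal feedbacks in mean field games, see e.g.\ \cite{CS}.

Since their divergence is in general only a measure, such fields are not covered by the classical results on renormalized solutions \cite{DL,Ambrosio} and their stochastic counterparts \cite{LBL,Figalli}. They have been treated instead by means of differential inclusions (see \cite{Filippov}), duality solutions (see \cite{BJM}) and, in the presence of noise, monotonicity methods (see \cite{PR,SS}).

In \cite{LS} Lions and Seeger gave a unified theory of the corresponding flows and transport equations. Its stochastic part concerns the equation
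\begin{equation}
\label{Eq_SDE}
dX_t=b(t,X_t)\,dt+\sum_{k=1}^m\sigma_k(X_t)\,dW^k_t,\qquad X_0=x\in\R^d,\quad t\in[0,T],
\end{equation}
where $W$ is an $m$-dimensional Brownian motion and the fields $\sigma_k$ are regular but may degenerate. There are two regimes, which are exchanged by reversal of time:
\begin{align}
\mbox{\emph{compressive}:}\qquad &(b(t,x)-b(t,y))\cdot(x-y)\le\Lambda|x-y|^2,\label{Eq_comp}\\
\mbox{\emph{expansive}:}\qquad &(b(t,x)-b(t,y))\cdot(x-y)\ge-\Lambda|x-y|^2.\label{Eq_exp}
\end{align}
In the compressive regime \eqref{Eq_SDE} has a unique solution $\Phi_t(x)$. If $\sigma$ is constant, then $\Phi_t$ is Lipschitz continuous with constant $e^{\Lambda t}$. This allows one to invert the flow almost everywhere, and so to solve the expansive equation for almost every $x$, although uniqueness may fail at individual points.

For non-constant $\sigma$ the map $x\mapsto\Phi_t(x)$ is known to be Lipschitz with values in $L^p(\Omega)$ and almost surely locally H\"older with every exponent below one, see \cite{LS} and, for continuous drifts, \cite{CHJ,SS}. In \cite[Section 1.1.3]{LS} it is posed as an open question whether $\Phi_t$ is \emph{Lipschitz with probability one}. For lack of this property the expansive regime with non-constant noise is left there to future work. The obstacle can already be seen in a linear equation.

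\begin{example}[Fast rotation]
\label{Ex_rot}
Identify $\R^2$ with $\mathbb{C}$ and consider $dz=inz\,dt+\bar z\,dW$. The drift satisfies \eqref{Eq_comp} with $\Lambda=0$, whatever the angular speed $n$ is. For $z=|z|e^{i\theta}$ It\^o's formula gives
$$d\log|z|=\cos2\theta\,dW-\tfrac12\cos4\theta\,dt,\qquad d\theta=n\,dt-\sin2\theta\,dW+\tfrac12\sin4\theta\,dt.$$
Thus
\begin{itemize}
\item the moments of $|z_t|/|z_0|$ are bounded uniformly in $n$,
\item the value of $|z_t|/|z_0|$ is determined by an integral of $dW$ against a function which oscillates with frequency about $2n$.
\end{itemize}
Informally, different speeds test different Fourier coefficients of $dW$, and these form an unbounded sequence.
\end{example}

Our purpose is to answer the question of Lions and Seeger and to supply the missing theory of the expansive regime. The answer is negative, because a single one-sided Lipschitz field can contain all the rotations of Example \ref{Ex_rot}. We also find the modulus of continuity which replaces the Lipschitz one.

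In Section \ref{Sec_conf} we introduce conformal noises and spiral drifts. Section \ref{Sec_frame} fixes the framework and contains the statements of the results. These are proved in Sections \ref{Sec_main}, \ref{Sec_mod} and \ref{Sec_exp}. The Appendix contains the proof of the basic existence theorem and a local error estimate.

\section{Conformal noise and spiral drifts}
\label{Sec_conf}

Throughout the paper $\sigma=(\sigma_1,\dots,\sigma_m)$ is Lipschitz continuous and $L>0$ is a constant such that
\begin{equation}
\label{Eq_L}
\sum_k|\sigma_k(x)-\sigma_k(y)|^2\le L^2|x-y|^2.
\end{equation}
The action of the noise on the distance of two particles is described by the quotients
$$q_k(x,y):=\frac{(\sigma_k(x)-\sigma_k(y))\cdot(x-y)}{|x-y|^2},\qquad \sum_kq_k^2\le L^2.$$
On the diagonal we define $q_k$ by continuity if this is possible, and as $0$ otherwise. In general $q_k$ depends on the direction of $x-y$, which a one-sided Lipschitz drift is free to turn. The following class of noises is insensitive to this direction.

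\begin{definition}[Conformal noise]
A noise $\sigma$ of class $C^1$ is \emph{conformal at $x$} if $D\sigma_k(x)+D\sigma_k(x)^T$ is a multiple of the identity for every $k$. It is \emph{conformal} if this holds at every point.
\end{definition}

For $d=1$ every $C^1$ noise is conformal. For $d\ge2$ the class is very small, by a classical computation.

\begin{proposition}
\label{Prop_affine}
If $d\ge2$ and $\sigma$ is conformal, then every $\sigma_k$ is affine and every $q_k$ is constant.
\end{proposition}
\begin{proof}
Write $v=\sigma_k$ and $\partial_iv^j+\partial_jv^i=2\varphi\delta_{ij}$. In the sense of distributions
$$\partial_i\partial_jv^l=\delta_{jl}\partial_i\varphi+\delta_{il}\partial_j\varphi-\delta_{ij}\partial_l\varphi,$$
so that $\Delta v=(2-d)\nabla\varphi$. Since ${\rm div}\,v=d\varphi$, taking the divergence gives $\Delta\varphi=0$. By \eqref{Eq_L} the function $\varphi$ is bounded, hence constant. Thus $D^2v=0$ and $q_k=\varphi$.
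\end{proof}

Next we define the drift which exploits a lack of conformality. It is a variant of the logarithmic spirals familiar from the theory of maps with bounded strain, see \cite{John}.

\begin{definition}[Spiral drift]
\label{Def_spiral}
Let $e_1,\dots,e_d$ be an orthonormal basis, $d\ge2$, and let $Je_1=e_2$, $Je_2=-e_1$ and $Je_i=0$ for $i\ge3$. Fix a smooth function $h:\R\to[0,\infty)$ with $0\le h'\le1$ such that $h=0$ on $(-\infty,0]$ and $h=n$ on $[3n^2-n,3n^2+n]$ for $n=1,2,\dots$ The \emph{spiral drift} is
$$B(x):=h\big(\log(1/|x|)\big)\,Jx,\qquad B(0):=0.$$
\end{definition}

\begin{proposition}
\label{Prop_spiral}
The field $B$ is compactly supported, log-Lipschitz, divergence-free and smooth outside the origin. Moreover, with $r_n:=e^{-3n^2}$,
\begin{enumerate}[i)]
\item $B(x)\cdot x=0$,
\item $|(B(x)-B(y))\cdot(x-y)|\le|x-y|^2$,
\item $B(x)=nJx$ whenever $e^{-n}\le|x|/r_n\le e^n$.
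\end{enumerate}
\end{proposition}
\begin{proof}
We have $\|DB(x)\|\le1+\log^+(1/|x|)$, and everything except ii) follows from the definition and the antisymmetry of $J$. For ii) let $0<|y|\le|x|$. Since $J(x-y)\cdot(x-y)=0$, the left-hand side equals
$$\big|h(\log(1/|x|))-h(\log(1/|y|))\big|\,|Jy\cdot(x-y)|\le\log\frac{|x|}{|y|}\;|y|\,|x-y|\le|x-y|^2.$$
The case $y=0$ is i).
\end{proof}

By ii), the deterministic flow of $B$ is even bi-Lipschitz. To measure how far a map is from being Lipschitz we use the following quantity.

\begin{definition}[Dilation index]
For a map $f:\R^d\to\R^d$ and a compact cube $K$ we put
$$\ell(f,K):=\limsup_{x,y\in K,\ 0<|x-y|\to0}\ \frac{\log\big(|f(x)-f(y)|/|x-y|\big)}{\sqrt{\log(1/|x-y|)}}.$$
\end{definition}

If $f$ is Lipschitz on $K$, then $\ell(f,K)\le0$. If $\ell(f,K)<\infty$ and $f$ is bounded on $K$, then $f$ is H\"older continuous on $K$ with every exponent below one.

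\section{Framework of one-sided Lipschitz stochastic flows}
\label{Sec_frame}

We allow the drift to be random, as it is in mean field games with a common noise.

\begin{assumptions}
\label{Assumptions}
\begin{itemize}
\item[(i)] $\sigma$ satisfies \eqref{Eq_L},
\item[(ii)] $b=b(t,\omega,x)$ is bounded and progressively measurable, jointly with the variable $x$,
\item[(iii)] $b$ satisfies \eqref{Eq_comp} with a constant $\Lambda\ge0$.
\end{itemize}
\end{assumptions}

Such a drift is called \emph{admissible}. For any bounded $b$ let $F_b(t,x)$ be the intersection, over $r>0$, of the closed convex hulls of the sets $\{b(t,y):|y-x|<r\}$. The multifunction $F_b$ has compact convex values, is upper semicontinuous in $x$, contains $b$, and inherits \eqref{Eq_comp} or \eqref{Eq_exp} from $b$. It reduces to $b$ at the points of continuity of $b(t,\cdot)$.

\begin{definition}[Filippov solution]
A continuous adapted process $X$ is a \emph{solution} of \eqref{Eq_SDE} if $X_0=x$ and $dX_t=\beta_t\,dt+\sum_k\sigma_k(X_t)\,dW^k_t$ for a progressively measurable process $\beta$ with $\beta_t\in F_b(t,X_t)$ for a.e.\ $(t,\omega)$.
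\end{definition}

The next theorem collects known facts, compare \cite{LS,PR,SS}. A short proof is included in the Appendix.

\begin{theorem}[Flow in the compressive regime]
\label{Thm_flow}
Under Assumptions \ref{Assumptions}, equation \eqref{Eq_SDE} has for every $x$ a pathwise unique solution $\Phi_t(x)$, adapted to the filtration generated by $W$ and $b$. The field $\Phi$ has a modification continuous in $(t,x)$. Put $\Lambda_0:=\Lambda+L^2/2$ and $M_t(x,y):=\sum_k\int_0^tq_k(\Phi_s(x),\Phi_s(y))\,dW_s^k$. Then for all $x,y$ and $2\le p<\infty$:
\begin{enumerate}[i)]
\item almost surely $|\Phi_t(x)-\Phi_t(y)|\le|x-y|\exp(\Lambda_0t+M_t(x,y))$ for all $t$,
\item $\E\sup_{t\le T}|\Phi_t(x)-\Phi_t(y)|^p\le C_p|x-y|^p$,
\item for each $t$, almost surely $\Phi_t\in W^{1,p}_{loc}$, and $\E\int_O\|D\Phi_t\|^p\le C_p|O|$ for every open set $O$.
\end{enumerate}
The constant $C_p$ depends only on $p,d,\Lambda,L,T$.
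\end{theorem}

From now on $\Phi$ denotes the continuous modification. Our main result reads as follows.

\begin{theorem}[Lipschitz continuity and its failure]
\label{Thm_main}
Let $\sigma$ be of class $C^1$ and satisfy \eqref{Eq_L}.
\begin{enumerate}[i)]
\item Suppose that $d\ge2$ and $\sigma$ is not conformal at $x_0$. Let $Z$ solve $dZ=\sum_k\sigma_k(Z)\,dW^k$, $Z_0=x_0$. Then there is a spiral drift $B$ such that the flow with the admissible drift $b(t,x)=B(x-Z_t)$ satisfies, almost surely,
\begin{equation}
\label{Eq_blow}
\limsup_{x\to x_0}\frac{|\Phi_t(x)-\Phi_t(x_0)|}{|x-x_0|}=\infty\qquad\mbox{for all }t\in(0,T].
\end{equation}
If $\sigma(x_0)=0$, then $b(x)=B(x-x_0)$ is deterministic and autonomous.
\item Suppose that $d\ge2$ and $\sigma$ is conformal, or that $d=1$ and $\sigma'$ is H\"older continuous. Then for every admissible drift $\Phi_t$ is almost surely locally Lipschitz, uniformly in $t\le T$.
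\end{enumerate}
\end{theorem}

\begin{corollary}
Let $d\ge2$.
\begin{enumerate}[i)]
\item The question of \cite{LS} has a negative answer. For $m=1$, $\sigma(x)=(\sin x_1,0,\dots,0)$ and a suitable spiral drift $b=B$, almost surely no $\Phi_t$ with $t>0$ is Lipschitz near the origin.
\item A $C^1$ noise satisfying \eqref{Eq_L} gives almost surely locally Lipschitz flows for all admissible drifts if and only if $\sigma_k(x)=c_k+A_kx$ with every $A_k+A_k^T$ a multiple of the identity.
\item For linear noise, $\sigma_k(x)=A_kx$, the equivalence in ii) remains true if only deterministic autonomous drifts are allowed.
\end{enumerate}
\end{corollary}

The second theorem determines the loss of regularity. Its upper bound is a routine refinement of the H\"older estimate. The point is that this bound is attained, and that this happens for a gradient drift, which has no antisymmetric part at all.

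\begin{theorem}[Optimal modulus of continuity]
\label{Thm_mod}
\begin{enumerate}[i)]
\item Under Assumptions \ref{Assumptions}, for every compact cube $K$ and every $c>L\sqrt{2dT}$ there is an almost surely finite $C(\omega)$ such that
$$\sup_{t\le T}|\Phi_t(x)-\Phi_t(y)|\le C(\omega)\,|x-y|\,e^{c\sqrt{\log(1/|x-y|)}}\qquad\mbox{for }x,y\in K,\ 0<|x-y|\le1.$$
\item Let $d=2$, $m=1$, $T=1$ and $\sigma(x)=(x_1,0)$. There is a deterministic function $V(t,x)$, semiconvex in $x$ uniformly in $t$, with $\nabla V$ continuous and compactly supported, such that for $b=-\nabla V$
$$\tfrac16\le\ell(\Phi_1,[0,1]^2)\le2\qquad\mbox{almost surely.}$$
\end{enumerate}
\end{theorem}

Adding inactive coordinates gives an example with $\ell\ge1/6$ in every dimension $d\ge2$. Table \ref{Tab} summarizes the situation.

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Noise} & \textbf{Drift} & \textbf{Regularity of $\Phi_t$}\\ \hline
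conformal, $C^{1,\alpha}$ & any admissible & locally Lipschitz\\ \hline
not conformal at some point & an adapted spiral & not Lipschitz\\ \hline
not conformal at one of its zeros & an autonomous spiral & not Lipschitz\\ \hline
Lipschitz & any admissible & modulus $r\exp(c\sqrt{\log(1/r)})$, optimal up to $c$\\ \hline
\end{tabular}
\caption{Almost sure regularity of the compressive flow.}
\label{Tab}
\end{table}

The last theorem shows that the expansive regime does not need the Lipschitz property. With $a:=\sum_k\sigma_k\otimes\sigma_k$, it covers also the Fokker--Planck equation
\begin{equation}
\label{Eq_FP}
\partial_t\mu_t+{\rm div}(b\mu_t)=\tfrac12\sum_{i,j}\partial_i\partial_j(a_{ij}\mu_t),\qquad\mu_0=f_0\,dx.
\end{equation}
For $\sigma=0$ and for noise constant in space such results are due to \cite{CS,LS}.

\begin{theorem}[Well-posedness in the expansive regime]
\label{Thm_exp}
Let the fields $\sigma_k$ be smooth and bounded together with all their derivatives. Let $b$ be deterministic, bounded and Borel, and let it satisfy \eqref{Eq_exp}.
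\begin{enumerate}[i)]
\item For a.e.\ $x$, equation \eqref{Eq_SDE} has a strong solution $X_t(x)$ with $\beta_t=b(t,X_t(x))$, and pathwise uniqueness holds among all Filippov solutions starting at $x$.
\item $X$ is jointly measurable, and $\int_{\R^d}\PP(X_t(x)\in A)\,dx\le C|A|$ for all $t\le T$ and all Borel sets $A$.
\item For every probability density $f_0$ there is exactly one narrowly continuous curve of probability measures which solves \eqref{Eq_FP} in the sense of distributions. It has a density $f_t$, and $\|f_t\|_{L^p}\le C\|f_0\|_{L^p}$ for $1\le p\le\infty$.
\end{enumerate}
\end{theorem}

\section{Proof of the theorem on Lipschitz continuity}
\label{Sec_main}

We first dispose of part ii) of Theorem \ref{Thm_main}, which is elementary. Part i) is then proved in three steps.
\begin{enumerate}
\item We shift the Brownian motion by rapidly oscillating functions and observe that, in the limit, this does not change the probability of any fixed event.
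\item We show that the $n$-th shift is in resonance with the $n$-th annulus of the spiral and stretches it by a large factor in a short time.
\item We show that the stretching persists up to time $T$.
\end{enumerate}
Fast oscillations were used to decorrelate trajectories driven by the same noise in \cite{LiS}, for a different purpose. Averaging by fast rotation is classical in the theory of stabilization, see \cite{ACW}.

\subsection{Conformal noise}

If $d\ge2$, then the $q_k$ are constants by Proposition \ref{Prop_affine}. Theorem \ref{Thm_flow} i) and continuity show that $\Phi_t$ is Lipschitz with constant $\exp(\Lambda_0t+\sum_kq_kW_t^k)$.

If $d=1$, then $q_k(x,y)=\int_0^1\sigma_k'(y+s(x-y))\,ds$ is H\"older continuous on $\R^2$, say with exponent $\alpha$. The Burkholder--Davis--Gundy inequality and Theorem \ref{Thm_flow} ii) give, for all large $p$,
$$\E\sup_{t\le T}|M_t(x,y)-M_t(x',y')|^p\le C(|x-x'|+|y-y'|)^{\alpha p}.$$
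By Kolmogorov's theorem $\sup_t|M_t(x,y)|$ is almost surely bounded on the rational points of each compact set. We conclude again by Theorem \ref{Thm_flow} i) and continuity.

\subsection{Oscillating shifts}

We turn to part i). After renumbering the fields we may assume that the symmetric part of $A:=D\sigma_1(x_0)$ is not a multiple of the identity. Let $e_1,\dots,e_d$ be an orthonormal basis of its eigenvectors, ordered so that the first two eigenvalues satisfy $s_1>s_2$. Let $B$ be the spiral drift in this basis, and put
$$\gamma:=(s_1-s_2)/4>0,\qquad R_\theta:=e^{\theta J}.$$
By Proposition \ref{Prop_spiral} the drift $B(x-Z_t)$ is admissible. The flow is measurable with respect to $W$, and $\Phi_t(x_0)=Z_t$ because $B(0)=0$. The difference $D^n_t:=\Phi_t(x_0+r_ne_1)-Z_t$ solves
\begin{equation}
\label{Eq_Dn}
dD^n=B(D^n)\,dt+\sum_k\Delta_k\,dW^k,\qquad\Delta_k:=\sigma_k(Z+D^n)-\sigma_k(Z).
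\end{equation}
Put $\rho^n_t:=|D^n_t|/r_n$. For $t_0\in(0,T]$ and $N>0$ consider the event
$$E:=\Big\{\min_{t_0\le t\le T}\rho^n_t\le N\ \mbox{ for all }n\Big\}.$$
It suffices to prove that $\PP(E)=0$. Indeed, taking rational $t_0$ and integer $N$ we then obtain that almost surely $\sup_n\rho^n_t=\infty$ for all $t\in(0,T]$, which implies \eqref{Eq_blow}.

Let $\kappa>0$ and $\tau\in(0,t_0]$ be parameters, to be fixed later. Define
$$f_n(t):=\frac\kappa\tau\cos(2nt)\mathbf{1}_{[0,\tau]}(t),\qquad\mathcal{E}_n:=\exp\Big(\int_0^Tf_n\,dW^1-\frac12\int_0^Tf_n^2\,dt\Big),\qquad d\Q_n:=\mathcal{E}_n\,d\PP.$$
Under $\Q_n$ the process $\tilde W$, obtained from $W$ by subtracting $\int_0^tf_n$ from the first component, is a Brownian motion.

\begin{lemma}
\label{Lem_shift}
For fixed $\kappa,\tau$ and every event $H$ which is measurable with respect to $W$ we have $\Q_n(H)\to\PP(H)$.
\end{lemma}
\begin{proof}
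The densities are bounded in $L^2$, as $\E\mathcal{E}_n^2\le e^{\kappa^2/\tau}$. Let $\mathcal{E}(g)$ be the stochastic exponential of a deterministic function $g\in L^2(0,T;\R^m)$. By the Riemann--Lebesgue lemma
$$\E[\mathcal{E}_n\mathcal{E}(g)]=\exp\Big(\int_0^Tf_ng^1\,dt\Big)\to1=\E[\mathcal{E}(g)].$$
Such exponentials span a dense subspace of the square integrable functionals of $W$. Hence $\mathcal{E}_n\to1$ weakly in $L^2$.
\end{proof}

\subsection{Resonance estimate}

Let $\Pi_n$ be the deterministic matrix solution of
$$\Pi_n'=f_n(t)R_{-nt}AR_{nt}\Pi_n,\qquad\Pi_n(0)=I.$$
Since $\|A\|\le L$ and $\int|f_n|\le\kappa$, both $\Pi_n(t)$ and its inverse have norm at most $e^{\kappa L}$.

\begin{lemma}
\label{Lem_avg}
$\Pi_n(\tau)\to{\rm diag}(e^{\kappa\gamma},e^{-\kappa\gamma},1,\dots,1)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
The coefficient of the equation converges weakly-$*$ in $L^\infty(0,\tau)$ to $(\kappa/\tau)\bar A$, where
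$$\bar A=\frac1{2\pi}\int_0^{2\pi}\cos2\theta\;R_{-\theta}AR_\theta\,d\theta.$$
Split $\R^d$ into the plane spanned by $e_1,e_2$ and its complement. The off-diagonal blocks of $R_{-\theta}AR_\theta$ are first harmonics in $\theta$ and the lower block is constant, so they do not contribute to $\bar A$. The planar block of $A$ is the sum of a matrix commuting with rotations and of $2\gamma\,{\rm diag}(1,-1)$. In the plane
$$R_{-\theta}\begin{pmatrix}1&0\\0&-1\end{pmatrix}R_\theta=\begin{pmatrix}\cos2\theta&-\sin2\theta\\-\sin2\theta&-\cos2\theta\end{pmatrix}.$$
Hence $\bar A={\rm diag}(\gamma,-\gamma,0,\dots,0)$. The functions $\Pi_n$ are uniformly Lipschitz in $t$. Passing to the limit in the integral equation, we see that every uniform limit point solves $\Pi'=(\kappa/\tau)\bar A\Pi$ on $[0,\tau]$.
\end{proof}

\begin{lemma}
\label{Lem_res}
For all $\kappa,\varepsilon>0$ there is $\tau\in(0,t_0]$ such that
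$$\limsup_{n\to\infty}\Q_n\big(\rho^n_\tau<\tfrac13e^{\kappa\gamma}\big)\le\varepsilon.$$
\end{lemma}
\begin{proof}
Choose $\delta>0$ so that $\|D\sigma_1(x)-A\|\le e^{-2\kappa L}/(8\kappa)$ for $|x-x_0|\le2\delta$. Let $H:=\{\sup_{t\le\tau}|Z_t-x_0|\le\delta\}$, and take $\tau$ so small that
\begin{equation}
\label{Eq_tau}
\PP(H^c)+36L^2e^{4\kappa L}\tau\le\varepsilon.
\end{equation}
Define $U_t:=R_{-nt}D^n_t/r_n$ and $Y_t:=\Pi_n(t)^{-1}U_t$, so that $Y_0=e_1$ and $|U|=\rho^n$. Let $\eta$ be the minimum of $\tau$ and the first time at which $|Y_t-e_1|=1/2$. On $[0,\eta]$ we have
$$\tfrac12e^{-\kappa L}\le|U_t|\le\tfrac32e^{\kappa L}.$$
For large $n$ this implies that $|D^n_t|\le\delta$ and, by Proposition \ref{Prop_spiral} iii), that $B(D^n_t)=nJD^n_t$. Write $\Delta_1=\hat A_tD^n_t$ with $\hat A_t:=\int_0^1D\sigma_1(Z_t+sD^n_t)\,ds$. Then \eqref{Eq_Dn} becomes, on $[0,\eta]$,
$$dY=f_n\,\Pi_n^{-1}R_{-nt}(\hat A_t-A)R_{nt}U\,dt+\sum_k\Pi_n^{-1}R_{-nt}\frac{\Delta_k}{r_n}\,d\tilde W^k.$$
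On the event $H$ the integral of the first term has norm at most
$$\kappa\cdot e^{\kappa L}\cdot\frac{e^{-2\kappa L}}{8\kappa}\cdot\frac32e^{\kappa L}<\frac14.$$
The second term is a $\Q_n$-martingale. By \eqref{Eq_L} its second moment at time $\eta$ is at most $\frac94L^2e^{4\kappa L}\tau$. Chebyshev's inequality gives
$$\Q_n\big(|Y_\eta-e_1|=\tfrac12\big)\le\Q_n(H^c)+36L^2e^{4\kappa L}\tau.$$
By Lemma \ref{Lem_shift} and \eqref{Eq_tau} the limit of the right-hand side is at most $\varepsilon$. If $|Y_\eta-e_1|<1/2$, then $\eta=\tau$ and
$$\rho^n_\tau=|\Pi_n(\tau)Y_\tau|\ge|\Pi_n(\tau)e_1|-\tfrac12\|\Pi_n(\tau)\|.$$
The last expression tends to $\frac12e^{\kappa\gamma}$ by Lemma \ref{Lem_avg}.
\end{proof}

\subsection{Estimate for later times}

Since $B(D^n)\cdot D^n=0$, the drift does not contribute to the equation \eqref{Eq_log} for $\log|D^n|$ derived in the Appendix. Therefore $D^n$ never vanishes, and
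$$\log\rho^n_t\ge\log\rho^n_\tau+M_t-M_\tau-L^2T/2\qquad\mbox{for }t\in[\tau,T],$$
where $M=M(x_0+r_ne_1,x_0)$. The shift $f_n$ vanishes after time $\tau$. Hence $M_t-M_\tau$ is a $\Q_n$-martingale on $[\tau,T]$, with quadratic variation at most $L^2T$. The exponential martingale inequality yields, for $\alpha>0$,
\begin{equation}
\label{Eq_later}
\Q_n\Big(\min_{\tau\le t\le T}\rho^n_t<\rho^n_\tau\,e^{-\alpha-L^2T/2}\Big)\le e^{-\alpha^2/(2L^2T)}.
\end{equation}
Given $\varepsilon>0$, we choose the parameters in the following order:
\begin{itemize}
\item $\alpha$, so that the right-hand side of \eqref{Eq_later} is at most $\varepsilon$,
\item $\kappa$, so that $\frac13\exp(\kappa\gamma-\alpha-L^2T/2)>N$,
\item $\tau$, according to Lemma \ref{Lem_res}.
\end{itemize}
Then $\limsup_n\Q_n(E)\le2\varepsilon$. The event $E$ depends neither on $n$ nor on these parameters, so Lemma \ref{Lem_shift} gives $\PP(E)\le2\varepsilon$. Hence $\PP(E)=0$ and Theorem \ref{Thm_main} is proved. \qed

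\section{Proof of the theorem on the modulus of continuity}
\label{Sec_mod}

\subsection{Upper estimate}

We may assume that $K=[-R,R]^d$ with $R$ an integer. Write $c=L\sqrt{2(d+\varepsilon)T}$ with $\varepsilon>0$, and put $a_n:=c\sqrt{n\log2}$. For fixed $x,y$ the exponential martingale inequality gives
$$\PP\Big(\sup_{t\le T}M_t(x,y)\ge a_n\Big)\le2^{-n(d+\varepsilon)}.$$
Call two points of $K\cap2^{-n}\mathbb{Z}^d$ neighbours if their distance in the maximum norm is $2^{-n}$. There are at most $C2^{nd}$ such pairs. By Theorem \ref{Thm_flow} i) and the Borel--Cantelli lemma there is a finite $C(\omega)$ such that
$$\sup_{t\le T}|\Phi_t(x)-\Phi_t(y)|\le C(\omega)2^{-n}e^{a_n}$$
for all $n\ge0$ and all neighbours $x,y$ of level $n$.

Now let $x,y\in K$ and $2^{-k-1}<|x-y|\le2^{-k}$. Let $x_n,y_n$ be obtained by rounding the coordinates of $x,y$ down to $2^{-n}\mathbb{Z}$. The points $x_k,y_k$ are equal or are neighbours of level $k$. The points $x_{n-1},x_n$ are equal or are neighbours of level $n$, and likewise for $y$. Using the continuity of $\Phi$ and $a_n\le a_k+a_{n-k}$, we obtain
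$$\sup_{t\le T}|\Phi_t(x)-\Phi_t(y)|\le2C(\omega)\sum_{n\ge k}2^{-n}e^{a_n}\le C'(\omega)\,2^{-k}e^{a_k}.$$
Since $k\log2\le\log(1/|x-y|)$, this proves part i) of Theorem \ref{Thm_mod}. With $L=T=1$ and $d=2$ it also gives the upper bound in part ii).

\subsection{Construction of the potential}

A gradient field cannot rotate the plane rigidly. It can, however, press a vector onto a line, and then turn the vector by turning the line. For $n\ge1$ and $1\le j\le2^n$ put
$$R_n:=2^{-2n-1},\qquad\lambda_n:=2^{6n},\qquad\varrho_n:=R_n/\lambda_n,\qquad p_{n,j}:=\big(0,\,2^{-n}+(2j-1)R_n\big),$$
$$\xi_j(t):=(\cos\pi jt,\sin\pi jt),\qquad\nu_j(t):=(-\sin\pi jt,\cos\pi jt).$$
The open discs with centres $p_{n,j}$ and radii $R_n$ are pairwise disjoint. Let $\chi$ be smooth and compactly supported in the open unit disc, with $0\le\chi\le1$ and $\chi(x)=1$ for $|x|\le1/2$. Let $\phi$ be a smooth even convex function with $\phi(s)=s^2/2$ for $|s|\le1$ and $|\phi'|\le2$. Put $\phi_n(s):=\lambda_n\varrho_n^2\phi(s/\varrho_n)$ and
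$$V(t,x):=\sum_{n,j}\chi\Big(\frac{x-p_{n,j}}{R_n}\Big)\,\phi_n\big(\nu_j(t)\cdot(x-p_{n,j})\big).$$
On the support of a summand we have $0\le\phi_n\le2R_n^2$, $|\phi_n'|\le2R_n$ and $\phi_n''\ge0$. Thus the gradient of the summand is bounded by $CR_n$ and its Hessian is at least $-CI$, with $C$ independent of $n,j,t$. The supports are disjoint, so the series converges in $C^1$ with respect to $x$, uniformly in $t$, and $V+C|x|^2/2$ is convex in $x$. Hence $b=-\nabla V$ is continuous, compactly supported and admissible.

Both $b$ and $\sigma$ vanish at $p=p_{n,j}$, so $\Phi_t(p)=p$. For $|x-p|\le\varrho_n$ we have $b(t,x)=-\lambda_n(\nu_j\cdot(x-p))\nu_j$. Near $p$ the flow is therefore governed by the linear equation
\begin{equation}
\label{Eq_lin}
dY=-\lambda_n(\nu_j\cdot Y)\nu_j\,dt+\sigma(Y)\,dW,\qquad Y_0=(1,0).
\end{equation}

\subsection{Lower estimate}

\begin{lemma}
\label{Lem_lin}
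For $1\le j\le2^n$, outside an event of probability at most $C4^{-n}$, the solution of \eqref{Eq_lin} satisfies
$$\sup_{t\le1}|Y_t|<2^n\qquad\mbox{and}\qquad\log|Y_1|\ge\int_0^1\cos^2(\pi jt)\,dW_t-2.$$
The constant $C$ is absolute.
\end{lemma}
\begin{proof}
By It\^o's formula $e^{-t}|Y_t|^2$ is a nonnegative supermartingale. So the first inequality fails with probability at most $e\,4^{-n}$.

Write $\lambda=\lambda_n$, $c=\cos\pi jt$, $s=\sin\pi jt$, $u=\xi_j\cdot Y$ and $w=\nu_j\cdot Y$. The first coordinate of $Y$ is $cu-sw$, so
$$du=\pi jw\,dt+c(cu-sw)\,dW,\qquad dw=-(\lambda w+\pi ju)\,dt-s(cu-sw)\,dW.$$
For $\zeta:=w/u$ and $g:=c-s\zeta$ we obtain
\begin{align}
d\log u&=\big(\pi j\zeta-\tfrac12c^2g^2\big)\,dt+cg\,dW,\label{Eq_logu}\\
d\zeta&=\big(-\lambda\zeta-\pi j(1+\zeta^2)+cg^2(s+c\zeta)\big)\,dt-g(s+c\zeta)\,dW.\nonumber
\end{align}
Here $\zeta_0=0$. Let $\eta$ be the minimum of $1$ and the first time at which $|\zeta|=1$. By \eqref{Eq_logu}, $u$ stays positive on $[0,\eta]$. On this interval $|g|\le\sqrt2$ and $|s+c\zeta|\le\sqrt2$. By Young's inequality and $j^4\le\lambda$, the drift of $\zeta^4$ is at most
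$$-4\lambda\zeta^4+4(2\pi j+3)|\zeta|^3+24\zeta^2\le-2\lambda\zeta^4+C/\lambda.$$
Consequently $\E\zeta_\eta^4+2\lambda\E\int_0^\eta\zeta^4\,dt\le C/\lambda$, whence
$$\PP(\eta<1)\le C/\lambda,\qquad\E\int_0^\eta\zeta^2\,dt\le C/\lambda.$$
Equation \eqref{Eq_logu} and the bound $\frac12c^2g^2\le1$ give
$$\log u_\eta\ge\int_0^\eta c^2\,dW-1+\mathcal{R},\qquad\mathcal{R}:=\int_0^\eta\pi j\zeta\,dt-\int_0^\eta cs\zeta\,dW.$$
Since $\E|\mathcal{R}|\le Cj\lambda^{-1/2}\le C4^{-n}$, we have $\eta=1$ and $|\mathcal{R}|\le1$ outside an event of probability at most $C4^{-n}$. As $|Y_1|\ge u_1$, the lemma follows.
\end{proof}

Put $\delta_n:=2^{-n}\varrho_n=2^{-9n-1}$. If the first inequality of Lemma \ref{Lem_lin} holds, then $\delta_n|Y_t|<\varrho_n$ on $[0,1]$. By pathwise uniqueness up to the exit time from the disc of radius $\varrho_n$, we then have $\Phi_t(p_{n,j}+(\delta_n,0))=p_{n,j}+\delta_nY_t$ on $[0,1]$. The series $\sum_n2^n4^{-n}$ converges. Hence, almost surely, for all large $n$ and all $j\le2^n$,
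$$\log\frac{|\Phi_1(p_{n,j}+(\delta_n,0))-\Phi_1(p_{n,j})|}{\delta_n}\ge\frac{W_1+G_j}2-2,\qquad G_j:=\int_0^1\cos(2\pi jt)\,dW_t.$$
The variables $G_j$ are independent centred Gaussians of variance $1/2$, so $\max_{j\le2^n}G_j\sim\sqrt{n\log2}$ almost surely. Since $\log(1/\delta_n)\sim9n\log2$, we conclude that $\ell(\Phi_1,[0,1]^2)\ge1/6$. This proves Theorem \ref{Thm_mod}. \qed

\section{Proof of the well-posedness theorem in the expansive regime}
\label{Sec_exp}

The proof of Theorem \ref{Thm_exp} consists of the following steps.
\begin{enumerate}
\item We remove the noise by a random change of variables, which defines characteristics for each fixed Brownian path.
\item We show that the backward flow maps the endpoint of \emph{every} characteristic to its starting point.
\item We show that almost every fibre of the backward flow is countable and connected, hence a single point.
\item We pass to measure-valued solutions by the superposition principle.
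\end{enumerate}
The change of variables in step 1 is Kunita's decomposition of flows, see \cite{Kunita,RS}. Step 2 adapts the telescoping argument of Shaposhnikov \cite{Shap}; a recent version with multiplicative noise is given in \cite{HL}. Step 3 follows the idea of inverting the backward flow almost everywhere, as in \cite{CS,LS}, with Sobolev regularity in place of Lipschitz continuity.

\subsection{Characteristics}

Put $F:=F_b-\frac12\sum_k(D\sigma_k)\sigma_k$. In Stratonovich form \eqref{Eq_SDE} reads
$$dX\in F(t,X)\,dt+\sum_k\sigma_k(X)\circ dW^k.$$
The multifunction $F$ is bounded and satisfies \eqref{Eq_exp} with a larger constant. Let $\psi_t$ be the flow of $d\psi=\sum_k\sigma_k(\psi)\circ dW^k$. We use the following standard facts, see \cite[Chapters 3 and 4]{Kunita}.
\begin{itemize}
\item[(K1)] Almost surely all $\psi_t$ are smooth diffeomorphisms, and $\psi_t$, $\psi_t^{-1}$ and their derivatives are jointly continuous in $(t,y)$. The derivative $D\psi_t(y)$ is $1/3$-H\"older in $t$, locally uniformly in $y$. Moreover, $\|D\psi_t(y)^{-1}\|\le C(\omega)(1+|y|)$ for $t\le T$.
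\item[(K2)] (It\^o--Wentzell formula) Let $X$ be continuous and adapted, and let $\beta$ be bounded and progressively measurable. Then $dX=\beta\,dt+\sum_k\sigma_k(X)\circ dW^k$ if and only if $y_t=\psi_t^{-1}(X_t)$ is absolutely continuous with $\dot y_t=D\psi_t(y_t)^{-1}\beta_t$.
\item[(K3)] For fixed $u$, the family $s\mapsto\psi_{u-s}\circ\psi_u^{-1}$ is the flow of the same Stratonovich equation driven by the Brownian motion $\hat W_s:=W_{u-s}-W_u$.
\end{itemize}
The growth bound in (K1) follows from the moment bounds for $(D\psi)^{-1}$ and its derivative, which are uniform in $y$, by Sobolev embedding on unit cubes and the Borel--Cantelli lemma.

\begin{definition}[Characteristic]
Fix $\omega$ for which (K1) holds. A path $\xi$, defined on a subinterval of $[0,T]$, is a \emph{characteristic} if $y_t=\psi_t^{-1}(\xi_t)$ is absolutely continuous and
\begin{equation}
\label{Eq_incl}
\dot y_t\in D\psi_t(y_t)^{-1}F(t,\psi_t(y_t))\qquad\mbox{for a.e. }t.
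\end{equation}
\end{definition}

By (K2) the solutions of \eqref{Eq_SDE} are exactly the adapted processes whose paths are almost surely characteristics starting at $x$.

The right-hand side of \eqref{Eq_incl} has nonempty compact convex values, is upper semicontinuous in $y$, has a Borel selection and grows at most linearly. By Gronwall's inequality, characteristics which meet a given bounded set stay in a bounded set, so we may truncate the right-hand side. For bounded inclusions with these properties it is proved in \cite{Davy} that uniform limits of solutions are solutions, and that the set of solutions starting at a given point is nonempty, compact and connected in $C([0,T])$. In particular, for every $x$ and $u$ the set
$$\mathcal{A}_u(x):=\{\xi_u:\ \xi\mbox{ is a characteristic on }[0,T],\ \xi_0=x\}$$
is nonempty and connected.

\subsection{Backward flow}

Let $\mathcal{D}_n:=\{i2^{-n}T:0\le i\le2^n\}$ and $\mathcal{D}:=\bigcup_n\mathcal{D}_n$. For $u\in\mathcal{D}$ consider the reversed equation
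$$dY_s\in-F(u-s,Y_s)\,ds+\sum_k\sigma_k(Y_s)\circ d\hat W^k_s,\qquad Y_0=z.$$
Its It\^o drift is $-b(u-s,\cdot)+\sum_k(D\sigma_k)\sigma_k$, which is admissible with a constant independent of $u$. So Theorem \ref{Thm_flow} applies. For $t\le u$ let $\Gamma_{u,t}(z)$ be the value of its continuous flow at $s=u-t$, and put $\Theta_u:=\Gamma_{u,0}$. The following properties hold on one event $\Omega_0$ of probability one.
\begin{enumerate}[(a)]
\item For all $u\in\mathcal{D}$ and $z\in\R^d$, the path $t\mapsto\Gamma_{u,t}(z)$ is a characteristic on $[0,u]$ which ends at $z$.
\item $\Theta_v=\Theta_u\circ\Gamma_{v,u}$ for all $u<v$ in $\mathcal{D}$.
\item For every $R$ and all sufficiently large $n$, the $7/8$-H\"older seminorm of $\Theta_u$ on the ball $\{|z|\le R\}$ is at most $2^{n/12}$ for all $u\in\mathcal{D}_n$.
\item $\Theta_u\in W^{1,p}_{loc}$ for all $u\in\mathcal{D}$ and $p<\infty$.
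\end{enumerate}
Property (a) follows from (K2) and (K3) for rational $z$, and then for all $z$ by taking uniform limits. For (b), fix a rational $z$ and continue the path $\Gamma_{v,\cdot}(z)$ below time $u$ by $\Gamma_{u,\cdot}(\Gamma_{v,u}(z))$. The result is a characteristic adapted to the filtration reversed at $v$. It therefore solves the reversed equation, and (b) follows from pathwise uniqueness and continuity. For (c), Theorem \ref{Thm_flow} ii) and Kolmogorov's theorem bound all moments of the seminorm uniformly in $u$, and we apply the Borel--Cantelli lemma with a moment of order greater than $12$. Finally, (d) is Theorem \ref{Thm_flow} iii).

\begin{lemma}
\label{Lem_fibre}
On $\Omega_0$ we have $\mathcal{A}_v(x)=\Theta_v^{-1}(x)$ for all $x\in\R^d$ and $v\in\mathcal{D}$.
\end{lemma}
\begin{proof}
If $\Theta_v(z)=x$, then by (a) there is a characteristic from $x$ to $z$, and it can be continued up to time $T$. So $z\in\mathcal{A}_v(x)$.

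Conversely, let $\xi$ be a characteristic on $[0,T]$. Take $n$ large, so that $v\in\mathcal{D}_n$, and put $h=2^{-n}T$. For $u\in\mathcal{D}_n$ with $u<v$ let $\xi'_t:=\Gamma_{u+h,t}(\xi_{u+h})$. The characteristics $\xi$ and $\xi'$ meet at time $u+h$ and stay in a ball which does not depend on $n$ or $u$. Proposition \ref{Prop_local} of the Appendix gives $|\xi'_u-\xi_u|\le Ch^{4/3}$. By (b) and (c),
$$|\Theta_{u+h}(\xi_{u+h})-\Theta_u(\xi_u)|=|\Theta_u(\xi'_u)-\Theta_u(\xi_u)|\le C2^{n/12}h^{7/6}.$$
We sum over the at most $2^n$ values of $u$ and recall that $\Theta_0$ is the identity. This yields $|\Theta_v(\xi_v)-\xi_0|\le C2^{-n/12}$. Letting $n\to\infty$ we obtain $\Theta_v(\xi_v)=\xi_0$.
\end{proof}

\subsection{Uniqueness for almost every initial point}

A continuous map $\Theta\in W^{1,p}_{loc}(\R^d;\R^d)$ with $p>d$ satisfies the area formula
\begin{equation}
\label{Eq_area}
\int_{\R^d}\#\big(O\cap\Theta^{-1}(x)\big)\,dx=\int_O|\det D\Theta|\,dz
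\end{equation}
for every open set $O$, see \cite{MM}. Fix $\omega\in\Omega_0$ and apply \eqref{Eq_area} to balls. It follows that for a.e.\ $x$ all the fibres $\Theta_u^{-1}(x)$, $u\in\mathcal{D}$, are at most countable. By Lemma \ref{Lem_fibre} they are also nonempty and connected, so each of them is a single point. Hence the set
$$\mathcal{U}:=\{(x,\omega)\in\R^d\times\Omega_0:\ \Theta_u^{-1}(x)\mbox{ is a single point for all }u\in\mathcal{D}\}$$
has full measure. For $(x,\omega)\in\mathcal{U}$ there is exactly one characteristic starting at $x$, which we denote by $X_t(x)$.

The field $\Theta_u$ is continuous and depends only on $W|_{[0,u]}$. For a compact set $K$, the fibre $\Theta_u^{-1}(x)$ meets $K$ if and only if $\min_K|\Theta_u-x|=0$, which is a measurable condition on $(x,W|_{[0,u]})$. Thus $\mathcal{U}$ is measurable, and so is $X_u(x)$ as a function of $(x,W|_{[0,u]})$. By continuity in time, $X$ is jointly measurable and adapted. By Fubini's theorem, for a.e.\ $x$ we have $(x,\omega)\in\mathcal{U}$ almost surely. For such $x$ the process $X(x)$ is a strong solution. Any other solution with the same $W$ is almost surely a characteristic, so it equals $X(x)$.

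Let $O$ be open and $u\in\mathcal{D}$. If $X_u(x)\in O$, then $x\in\Theta_u(O)$. By \eqref{Eq_area} and Theorem \ref{Thm_flow} iii),
$$\int_{\R^d}\PP(X_u(x)\in O)\,dx\le\E\int_O|\det D\Theta_u|\,dz\le C|O|.$$
Fatou's lemma extends this bound to all $t\le T$, and outer regularity extends it to Borel sets. This proves ii).

For each $t$ the map $b(t,\cdot)+\Lambda\,{\rm Id}$ is monotone, hence continuous almost everywhere, see \cite{AA}. So $F_b(t,z)=\{b(t,z)\}$ for a.e.\ $(t,z)$. By ii), for a.e.\ $x$ the drift of $X(x)$ equals $b(t,X_t(x))$ for a.e.\ $(t,\omega)$. This completes the proof of i).

\subsection{Fokker--Planck equation}

By i) and It\^o's formula, the measures
\begin{equation}
\label{Eq_mu}
\mu_t(A):=\int_{\R^d}\PP(X_t(x)\in A)f_0(x)\,dx
\end{equation}
solve \eqref{Eq_FP}. They are absolutely continuous by ii). The linear map $f_0\mapsto f_t$ is a contraction in $L^1$ and, again by ii), is bounded in the $L^\infty$ norm. Interpolation gives the $L^p$ estimates.

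For uniqueness we use the superposition principle \cite[Theorem 2.6]{Figalli}. It states that, for bounded Borel coefficients, every narrowly continuous probability solution of \eqref{Eq_FP} consists of the time marginals of a solution of the associated martingale problem. On an extended probability space the latter is a weak solution $(\tilde X,W)$ of \eqref{Eq_SDE} with drift $b(t,\tilde X_t)\in F_b(t,\tilde X_t)$. The variable $\tilde X_0$ has density $f_0$ and is independent of $W$. As $\mathcal{U}$ is determined by $(x,W)$ and has full measure, the pair $(\tilde X_0,W)$ belongs to it almost surely. By (K2) the path $\tilde X$ is a characteristic, so $\tilde X=X(\tilde X_0)$ and its marginals are given by \eqref{Eq_mu}. Theorem \ref{Thm_exp} is proved. \qed

\begin{remark}
\rm
The proof gives more than pathwise uniqueness. For almost every Brownian path and almost every $x$, the solution is unique among all characteristics, adapted or not.
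\end{remark}

\begin{remark}
\rm
In the compressive regime, Theorem \ref{Thm_mod} identifies a distance in which the transported measures are stable. Let $\varpi$ be a concave increasing function which equals $r\exp(c\sqrt{\log(1/r)})$ near zero, with $c>L\sqrt{2dT}$. For probability measures $\mu,\nu$ on a compact cube $K$, let $d_\varpi(\mu,\nu)$ be the supremum of $\int f\,d(\mu-\nu)$ over all functions $f$ on $K$ with $|f(x)-f(y)|\le\varpi(|x-y|)$. Composing a $1$-Lipschitz test function with $\Phi_t$, we see that the $1$-Wasserstein distance of the images of $\mu$ and $\nu$ under $\Phi_t$ is at most $C(\omega)\,d_\varpi(\mu,\nu)$. By Theorem \ref{Thm_main}, applied to Dirac masses, $d_\varpi$ cannot be replaced here by the $1$-Wasserstein distance.
\end{remark}

\begin{remark}
\rm
Two finer questions are not settled here. One is the best constant $c$ in Theorem \ref{Thm_mod} for a given smooth noise. The other is the classification of noises with respect to \emph{deterministic} drifts only, when $\sigma$ does not vanish at any of its non-conformal points, as in the uniformly elliptic case. For such noises our counterexample uses an adapted drift.
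\end{remark}

\section*{Appendix. Auxiliary estimates.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Theorem \ref{Thm_flow}]
For $0<\varepsilon\le1$ let $b_\varepsilon$ be the mollification of $b$ in $x$ at scale $\varepsilon$, and let $X^\varepsilon$ solve \eqref{Eq_SDE} with this Lipschitz drift. Boundedness of $b$ and \eqref{Eq_comp} give
$$(b_\varepsilon(t,x)-b_\delta(t,y))\cdot(x-y)\le2\Lambda|x-y|^2+C(\varepsilon+\delta).$$
By It\^o's formula and the inequalities of Burkholder--Davis--Gundy and Gronwall, $\E\sup_t|X^\varepsilon_t-X^\delta_t|^2\le C(\varepsilon+\delta)$. Along a subsequence, $X^\varepsilon\to X$ uniformly almost surely and $b_\varepsilon(t,X^\varepsilon_t)\to\beta_t$ weakly in $L^2(dt\otimes\PP)$. By Mazur's lemma, convex combinations of the tails of the latter sequence converge almost everywhere. Hence $\beta_t\in F_b(t,X_t)$ and $X$ is a solution.

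Let $X,X'$ be solutions with drifts $\beta,\beta'$, and put $D=X-X'$. By It\^o's formula $e^{-2\Lambda_0t}|D_t|^2$ is a nonnegative supermartingale. This gives pathwise uniqueness and shows that $D$ stays at zero once it gets there. Before that time
\begin{equation}
\label{Eq_log}
d\log|D|=\frac{(\beta-\beta')\cdot D}{|D|^2}\,dt+\sum_kq_k(X,X')\,dW^k+\vartheta\,dt,
\end{equation}
where
$$\vartheta=\sum_k\Big(\frac{|\sigma_k(X)-\sigma_k(X')|^2}{2|D|^2}-q_k(X,X')^2\Big)\in\Big[-\frac{L^2}2,\frac{L^2}2\Big].$$
This implies i). Since $\langle M\rangle_T\le L^2T$, part ii) follows from i) and Doob's inequality. Kolmogorov's theorem then provides the continuous modification.

For iii) let $O$ be bounded and open, and let $\partial_i^h$ denote a difference quotient. By ii) and Fatou's lemma,
$$\E\liminf_{n\to\infty}\int_O|\partial_i^{1/n}\Phi_t|^p\le C_p|O|.$$
Thus almost surely a subsequence of these quotients is bounded in $L^p(O)$. Its weak limit points equal $\partial_i\Phi_t$, and the estimate follows from lower semicontinuity of the norm. Unbounded sets $O$ are obtained by exhaustion.
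\end{proof}

\begin{proposition}
\label{Prop_local}
In the setting of Section \ref{Sec_exp}, fix $\omega$ satisfying (K1) and $R>0$. There is a constant $C$ such that any two characteristics $\xi,\xi'$ on $[u,u+h]$ with $|\xi|,|\xi'|\le R$ and $\xi_{u+h}=\xi'_{u+h}$ satisfy
$$|\xi_u-\xi'_u|\le Ch^{4/3}.$$
\end{proposition}
\begin{proof}
The paths $y_t=\psi_t^{-1}(\xi_t)$ and $y'_t=\psi_t^{-1}(\xi'_t)$ lie in a fixed compact set, are Lipschitz with a fixed constant, and agree at time $u+h$. Put $P:=D\psi_u(y_u)$ and $\Delta_t:=P(y_t-y'_t)$. Then $|\Delta_t|\le Ch$, and $P^{-1}$ is bounded. By (K1), $D\psi_t=P+O(h^{1/3})$ on the segment between $y_t$ and $y_t'$. Consequently
$$\xi_t-\xi'_t=\Delta_t+O(h^{1/3}|\Delta_t|),\qquad\dot\Delta_t=\beta_t-\beta'_t+O(h^{1/3}),$$
where $\beta_t\in F(t,\xi_t)$ and $\beta'_t\in F(t,\xi'_t)$ are bounded. The expansive condition for $F$ yields
$$\Delta_t\cdot\dot\Delta_t\ge(\xi_t-\xi'_t)\cdot(\beta_t-\beta'_t)-Ch^{1/3}|\Delta_t|\ge-C|\Delta_t|^2-Ch^{1/3}|\Delta_t|\ge-Ch^{1/3}|\Delta_t|.$$
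Hence $\frac d{dt}|\Delta_t|\ge-Ch^{1/3}$ almost everywhere. Since $\Delta_{u+h}=0$, we get $|\Delta_u|\le Ch^{4/3}$, and the same bound follows for $\xi_u-\xi'_u$.
\end{proof}

\end{document}
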